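\documentclass[12pt]{amsart}
\usepackage{amssymb,tikz}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\K}{\Bbbk}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Kh}{\operatorname{Kh}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Lotimes}{\overset{L}{\otimes}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\w}[1]{\mathsf{#1}}
\newcommand{\dgm}[1]{\tikz[very thick,baseline=-2pt,scale=.55]{#1}}
\newcommand{\epi}[2]{{\small\it\begin{quotation}#1\par\hfill --#2\end{quotation}}\medskip}
\tikzset{wei/.style={draw=red,double=red!40!white,double distance=1.5pt,thin}}

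\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\Large\bf Tensor product algebras, unlinks and Khovanov homology}
\bigskip

{\small
\begin{quote}
\noindent{\em Abstract.}
We give a short proof that Webster's link homology for the defining representation of $\mathfrak{sl}_2$ is Khovanov homology, with both gradings and over any field. Earlier proofs pass through category $\mathcal O$ or construct an action of a 2-category. We check no relations between cobordisms. Instead, a deformation of the red strands supplies basepoint operators, and the value of the invariant on unlinks then forces the whole cube of resolutions to be Khovanov's.
\end{quote}
}

\section{Introduction}

\epi{Our life is frittered away by detail.}{Henry David Thoreau (1854)}

The link homologies of Webster \cite{Web17} categorify the Reshetikhin--Turaev invariants of all simple Lie algebras. They are built from bimodules over diagrammatic algebras, and at first sight have little to do with the cube of resolutions by which Khovanov categorified the Jones polynomial \cite{Kho00}. The agreement of the two for $\mathfrak{sl}_2$ is the main theorem of \cite{Web16}. It is used, for example, in the identification of Aganagic's symplectic invariant with Khovanov homology \cite{LS}.

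We know of three proofs. The one in \cite[\S 9]{Web17} translates the construction into category $\mathcal O$. The one in \cite{Web16} rests on a theorem of Chatav \cite{Cha}, that Bar-Natan's cobordism 2-category \cite{BN} acts on the categories in question. The one of Mackaay and Webster \cite{MW}, which treats all $\mathfrak{sl}_n$, constructs a categorical skew Howe dual action. In the last two, most of the labor goes into verifying relations between 2-morphisms.

The point of this note is that those relations never need to be checked. Write $W^{h,j}(D)$ for Webster's homology of a diagram $D$ in homological degree $h$ and internal degree $j$, normalized as in Section \ref{sec:functors}.

\begin{theorem}\label{main}
Over any field, Webster's invariant for the representation $\C^2$ of $\mathfrak{sl}_2$ is Khovanov homology. The quantum degree is $j$, and Khovanov's homological degree is $h+j$. Precisely, let $D$ be a sliced diagram of an oriented link $L$ with $n_+$ positive and $n_-$ negative crossings, and suppose that $m$ of its slices are inverse braid generators. Then
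\[
W^{h,j}(D)\cong \Kh^{\,h+j+m-n_-,\;j+m+n_+-2n_-}(L).
\]
\end{theorem}

The constants in this formula are the usual writhe correction, and can be absorbed into the functors attached to crossings.

The proof has three steps. In Section \ref{sec:algebras}, we show that the crossing bimodule is an idempotent ideal, with quotient given by a cap and a cup. This produces a cube of resolutions. In Section \ref{sec:deform}, we give each red strand a parameter. The obstructions to deforming a complex then act on $W(D)$, and make the homology of a $c$-component unlink free of rank one over $\K[X_1,\dots,X_c]/(X_1^2,\dots,X_c^2)$. In Section \ref{sec:Kh}, we observe that each vertex of the cube is an unlink, and so is the cone of each edge, since it has only one crossing. The edge maps are therefore module maps of maximal rank, and this determines them up to harmless scalars.

Our only substantial input is Theorem \ref{input}, which collects the basic properties of Webster's construction: it lifts the Reshetikhin--Turaev maps, and it does not depend on the diagram. We use no result of \cite{Web16,Cha,MW} or \cite[\S 9]{Web17}. In exchange, we do not reprove invariance, and we obtain neither the 2-categorical action nor the colored comparison of \cite{Web16}.

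Several ingredients have been seen before. The skein triangle is due to Webster \cite[\S 4]{Web16}, though our proof of it is different. The deformation is the redotted algebra of \cite{KS,KLSY}; Khovanov and Sussan relate it to Hochschild cohomology when there is one black strand. The obstruction classes are Eisenbud's operators \cite{Eis}, and they play the role of the basepoint action of \cite{Kho03,HN}. Module structures are used to recognize Khovanov's maps in Floer theory in \cite{OS,AS}. The grading argument for the collapse of the spectral sequence follows Cautis and Kamnitzer \cite{CK}, and the rescaling of the cube follows \cite[Lemma 2.2]{ORS}.

\section{Tensor product algebras and tangles}\label{sec:algebras}

\epi{Only connect!}{E. M. Forster (1910)}

\subsection{Stendhal diagrams}
Fix a field $\K$. We use the presentations of Webster's algebras and bimodules written out for $\mathfrak{sl}_2$ in \cite{Web16}.

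A {\bf Stendhal diagram} consists of red and black strands running monotonically from the bottom to the top of the page, in general position and up to isotopy. Red strands may not cross each other, and black strands may carry dots. The product $ab$ stacks $a$ on top of $b$. A generic height determines a word $\kappa$ in the letters $\w r$ and $\w b$, and $e_\kappa$ is the identity diagram on this word. Dots have degree $2$, black crossings degree $-2$, and red/black crossings degree $1$. On two adjacent black strands, write $\psi$ for the crossing and $y_1,y_2$ for the left and right dots. On $\w{brb}$, put
\[
\psi_L=\dgm{\draw[wei] (0,-1) .. controls (.9,0) .. (0,1);\draw (-1,-1)--(1,1);\draw (1,-1)--(-1,1);}
\qquad\qquad
\psi_R=\dgm{\draw[wei] (0,-1) .. controls (-.9,0) .. (0,1);\draw (-1,-1)--(1,1);\draw (1,-1)--(-1,1);}
\]

\begin{definition}
The graded algebra $T^\ell$ is spanned by the Stendhal diagrams with $\ell$ red strands, subject to these relations:
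\begin{enumerate}
\item[(R1)] Black crossings satisfy the braid relation, $\psi^2=0$, $y_1\psi=\psi y_2-1$ and $\psi y_1=y_2\psi-1$.
\item[(R2)] A dot slides through a red strand. So does the crossing of two black strands which pass that red strand in the same direction.
\item[(R3)] A red/black bigon equals a dot on the black strand.
\item[(R4)] $\psi_R=\psi_L-1$.
\item[(R5)] A diagram is zero if at some height its leftmost strand is black.
\end{enumerate}
\end{definition}

Modulo diagrams with fewer crossings, these relations allow all triple point moves and dot slides, and they remove bigons. This gives the usual {\bf spanning set}: for each way of joining the endpoints, choose any one diagram with the fewest crossings, and add dots at the top.

\subsection{Crossings, cups and caps}\label{sec:functors}
Let $1\le i<\ell$.

\begin{definition}
The $(T^\ell,T^\ell)$-bimodule $\fB_i$ is spanned by diagrams in which the red strands $i$ and $i+1$ cross once, in degree $0$. We impose {\rm(R1--R5)}, and allow black strands to slide across the red crossing.

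The $(T^\ell,T^{\ell-2})$-bimodule $\fK_i$ is spanned by diagrams in which the red strands $i$ and $i+1$ at the top are joined in a cup, with a black strand rising from its minimum. The minimum has degree $0$. We impose {\rm(R1--R5)} and:
\begin{enumerate}
\item[(C1)] A diagram is zero if the strand rising from the minimum begins by crossing a side of the cup, or begins with a dot.
\item[(C2)] A black strand moving rightward through all three legs, just above the minimum, equals the same strand passing beneath the cup. For a strand moving leftward, the same holds with a factor of $-1$.
\end{enumerate}
Let $\fK_i^\dagger$ be the reflection of $\fK_i$ in a horizontal line.
\end{definition}

A complex of graded modules has a homological degree $h$, which the differential raises, and an internal degree $j$. We call $(h+j,j)$ the {\bf bidegree}, and write $t^aq^b$ for the shift which adds $(a,b)$ to it. Thus $t=[-1]$, and $q^{-1}$ is the Tate twist $\langle1\rangle$ of \cite{Web16}. On bounded derived categories of finite dimensional graded modules, set
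\[
\bB_i=\fB_i\Lotimes-,\qquad \bK_i=\fK_i\Lotimes-,\qquad \bE_i=q^{-1}\fK_i^\dagger\Lotimes-.
\]

A {\bf sliced diagram} is a tangle diagram divided by horizontal {\bf cuts} into slices, each a braid generator $\sigma_i^{\pm1}$, a cup or a cap. Here $\sigma_i$ is the crossing which is positive when both strands point upward, so its $0$-smoothing is the identity tangle. A diagram is {\bf flat} if it has no crossings. We attach to the slices the functors $\bB_i^{\pm1}$, $\bK_i$ and $\bE_i$, and compose from bottom to top. For a link diagram $D$, applying the composite to $T^0=\K$ and taking cohomology gives $W(D)$. The conventions of \cite{Web17,Web16} attach further shifts to the slices, which only change $W(D)$ by an overall shift.

\subsection{Decategorification and invariance}
Let $v_+,v_-$ be a basis of $\C^2$, and declare the tensor basis of $(\C^2)^{\otimes\ell}$ orthonormal. Let $F$ be the sum over all tensor factors of the operator $v_+\mapsto v_-\mapsto0$. To a word $\kappa$ attach a vector $p_\kappa$: start from $1\in\C$ and read from left to right, tensoring on the right with $v_+$ for each $\w r$ and applying $F$ for each $\w b$. Let $s_i$ exchange the factors $i$ and $i+1$, and let $c_i$ insert $v_-\otimes v_+-v_+\otimes v_-$ in these positions. Note that $c_ic_i^\top=1-s_i$.

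\begin{theorem}[Webster \cite{Web17}]\label{input}\mbox{}
\begin{enumerate}
\item {\rm(Theorems 4.38 and 8.1, and \S 5.)} The algebra $T^\ell$ is finite dimensional, of finite global dimension. Forgetting the internal grading, its complexified Grothendieck group is $(\C^2)^{\otimes\ell}$, with $[T^\ell e_\kappa]=p_\kappa$ and $\dim e_\kappa M=\langle p_\kappa,[M]\rangle$. Derived tensor product with $\fB_i$, $\fK_i$ and $\fK_i^\dagger$ induces $s_i$, $c_i$ and $c_i^\top$.
\item {\rm(Theorem 8.6, Proposition 7.11, and \S 6.)} The functor $\bB_i$ is an equivalence. One can attach a shift to each kind of oriented slice so that the shifted functor of a diagram depends, up to isomorphism, only on the framed oriented tangle. A change of framing acts by a shift.
\end{enumerate}
\end{theorem}

As usual, morphisms of exact functors are understood to commute with shifts. By (2), two diagrams of the same tangle have isomorphic functors up to a shift. For a move preserving the framing, this shift depends only on the kinds of slices involved. So it is trivial when two distant slices exchange heights, and for other such moves it can be computed with no additional strands present.

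\subsection{The skein triangle}
Fix $i$, and write $A=T^\ell$ and $A'=T^{\ell-2}$. Call the region between the red strands $i$ and $i+1$ the {\bf strip}. Let $e$ be the sum of the $e_\kappa$ with no black strand in the strip, and put
\[
Q=A/AeA.
\]
A diagram vanishes in $Q$ if its strip is empty at some height. When the strip holds exactly one black strand, we call the resulting subword $\w{rbr}$ the {\bf block}. For a word $\nu$ with $\ell-2$ red letters, let $\nu^+$ be obtained by inserting the block directly after the $(i-1)$st red letter, or at the start if $i=1$. Put $f=\sum_\nu e_{\nu^+}$. A black strand can cross the block in two ways:
\[
u=\dgm{\draw[wei] (-.5,-1)--(-.5,1);\draw (0,-1)--(0,1);\draw[wei] (.5,-1)--(.5,1);\draw (-1.4,-1)--(1.4,1);}
\qquad\qquad
u'=\dgm{\draw[wei] (-.5,-1)--(-.5,1);\draw (0,-1)--(0,1);\draw[wei] (.5,-1)--(.5,1);\draw (1.4,-1)--(-1.4,1);}
\]

\begin{lemma}\label{theta}
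In $Q$ we have $u^{-1}=-u'$, and dots and black crossings slide through the block. Inserting the block defines a graded homomorphism $\theta\colon A'\to fQf$.
\end{lemma}

\begin{proof}
In $u'u$, replace the innermost bigon by a dot and use $\psi y_2\psi=\psi$. What remains is $\psi_R=\psi_L-1$ around the left red strand. Here $\psi_L$ empties the strip, so $u'u=-1$. Likewise $\psi y_1\psi=-\psi$ gives $uu'=-\psi_L=-\psi_R-1=-1$, now around the right red strand.

When a dot slides through $u$, the error term has one black strand entering the strip and the other leaving it. These two crossings can be done in either order, so the error term is zero. A crossing of two strands which both pass the block rightward slides through it by (R1) and (R2). The remaining slides follow from these by multiplying by $u^{-1}$.

Now take a diagram $d$ for $A'$, and a generic monotone curve $\gamma$ from its bottom to its top which stays between the red strands $i-1$ and $i$. Replace $\gamma$ by the block, using $u$ or $u^{-1}$ wherever a black strand crosses it. By the above, the result in $Q$ depends only on $d$ and the endpoints of $\gamma$. Define $\theta(d)$ by taking these endpoints as far left as possible. This respects (R1--R4), since $\gamma$ can avoid the disk where a relation is applied. It respects (R5), since $\gamma$ can pass to the right of the offending strand.
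\end{proof}

\begin{lemma}\label{morita}
The map $\theta$ is an isomorphism. There are bimodule isomorphisms $\fK_i\cong Qf$ and $\fK_i^\dagger\cong fQ$, and $QfQ=Q$.
\end{lemma}

\begin{proof}
Choose the spanning set of $Af$ as follows. If the middle strand of the block ends outside the strip, let it leave the strip before anything else happens. Such diagrams vanish in $Q$, and they span $eAf$. In $fAf$, every other diagram joins the block to the block, and we draw its three strands parallel. A dot on the middle strand vanishes in $Q$ by (R3). Hence $\theta$ is onto.

Closing off the bottom of the block with a cup defines a map $Af\to\fK_i$. It is onto, since (C2) lets us pull the minimum of a cup down to the bottom. It kills $AeAf$, by (C1) and our spanning set for $eAf$. Conversely, extending the legs of a cup downward along a curve $\gamma$, as in Lemma \ref{theta}, defines a map $\fK_i\to Qf$. Indeed, the diagrams in (C1) vanish in $Q$, and (C2) is exactly our rule for crossing $\gamma$. These maps are mutually inverse, so $\fK_i\cong Qf$.

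Reflection gives $\fK_i^\dagger\cong fQ$, except that the signs in $\theta$ are now attached to rightward crossings. This alters $\theta$ by an inner automorphism, namely conjugation by $\sum_\nu(-1)^{n(\nu)}e_\nu$, where $n(\nu)$ counts the black letters left of the block. So it does not affect the isomorphism class.

For any vector $v$, contracting the last two factors of $F(v\otimes v_+)\otimes v_+$ by $c_i^\top$ gives $v$. Since $c_i^\top$ commutes with $F$, we get $c_i^\top p_{\nu^+}=p_\nu$. Therefore
\[
\dim fQf=\dim f\fK_i=\sum_{\nu,\kappa}\langle p_{\nu^+},c_ip_\kappa\rangle=\sum_{\nu,\kappa}\langle p_\nu,p_\kappa\rangle=\dim A',
\]
and $\theta$ is an isomorphism.

Finally, every $e_\kappa$ with one black strand in the strip lies in $QfQ$, because $u$ is invertible. On the word $\w{rbb}$, the dot $y_1$ factors through $\w{brb}$ by (R3). It generates the unit ideal, since $\psi=-\psi y_1\psi$ and $1=\psi y_2-y_1\psi$. By induction on the number of black strands in the strip, every $e_\kappa$ lies in $QfQ$.
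\end{proof}

\begin{proposition}\label{skein}
We have $Q\cong\fK_i\Lotimes_{A'}\fK_i^\dagger$, and smoothing the red crossing vertically gives an exact sequence of graded bimodules $0\to\fB_i\to A\to Q\to0$. In particular, there is an exact triangle $\bB_i\to\Id\to q\,\bK_i\bE_i\to$.
\end{proposition}

\begin{proof}
Since $QfQ=Q$, Morita theory says that $Qf$ is projective over $fQf$ and $Qf\otimes_{fQf}fQ\cong Q$. This is the first claim.

Smoothing respects the slides across the red crossing. If the black strand starts and ends in the strip, both sides become a dot by (R3), and otherwise both become the same diagram. The image is spanned by the diagrams whose strip is empty at some height, so it is $AeA$. The classes of $\fB_i$ and $Q$ as left modules are $s_i[A]$ and $c_ic_i^\top[A]=(1-s_i)[A]$. Thus $\dim\fB_i=\dim A-\dim Q$, and smoothing is injective.
\end{proof}

\section{Deforming the red strands}\label{sec:deform}

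\epi{Plus \c{c}a change, plus c'est la m\^eme chose.}{Alphonse Karr (1849)}

\subsection{Flatness}
Label the red strands by variables $z_1,\dots,z_\ell$ of degree $2$. Define $T^\ell_z$ and $\fB_{i,z}$ over $\K[z]$ as before, except that a bigon with the red strand labeled $z_r$ now equals the dot minus $z_r$. In $\fB_{i,z}$, the labels follow the red strands through their crossing.

\begin{lemma}\label{flat}
The $\K[z]$-modules $T^\ell_z$ and $\fB_{i,z}$ are free.
\end{lemma}

\begin{proof}
Fix the number $k$ of black strands. The grading on $T_z^\ell$ is bounded below, by the spanning set. So is the grading on $\fB_{i,z}$, which is generated as a bimodule by the bare red crossings. By the graded Nakayama lemma, it suffices to show that their dimensions over $\K(z)$ are at least $\dim T^\ell$ and $\dim\fB_i$.

Attach a copy of $\K(z)[Y_1,\dots,Y_k]$ to each word. Let a dot on the $n$th black strand act by $Y_n$, and a black crossing by the divided difference
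\[
g\mapsto \frac{g-g|_{Y_n\leftrightarrow Y_{n+1}}}{Y_{n+1}-Y_n}.
\]
When this strand crosses the red strand $z_r$, multiply by $Y_n-z_r$ if it moves right, and by $1$ if it moves left. Let the red crossing act by $1$. This is the standard polynomial representation. Relations (R1), (R2) and (R4) are the usual identities for divided differences. In (R3) and in the slides across the red crossing, both sides multiply by the same linear factors.

A {\bf marking} of a word assigns to its black strands distinct labels $z_r$, each belonging to a red strand further left. We view it as a point $(Y_1,\dots,Y_k)$. The action descends to the space $M$ of functions on markings. Indeed, moving a strand left only removes markings, moving it right only creates markings with $Y_n=z_r$, and the markings are permuted freely by exchanging adjacent black strands. A word starting with $\w b$ has no markings, so (R5) holds on $M$.

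Write $M=\bigoplus_\lambda M_\lambda$ according to the set $\lambda$ of labels used. By the definition of $p_\kappa$, the dimension of $e_\kappa M_\lambda$ is the coefficient in $p_\kappa$ of the basis tensor with $v_-$ in the positions $\lambda$. The dots and idempotents separate the markings. Any two markings with the same $\lambda$ are linked by a chain of nonzero matrix coefficients of crossings: move all black strands to the far right, permute them, and move them back. Hence $T_z^\ell\otimes\K(z)$ surjects onto $\prod_\lambda\operatorname{End}(M_\lambda)$, which has dimension $\sum_{\mu,\kappa}\langle p_\mu,p_\kappa\rangle=\dim T^\ell$.

Similarly, $\fB_{i,z}$ maps each $M_\lambda$ nontrivially to the summand $M'_{s_i\lambda}$ of the module $M'$ with $z_i$ and $z_{i+1}$ exchanged. Its image over $\K(z)$ is a sub-bimodule of $\bigoplus_\lambda\operatorname{Hom}(M_\lambda,M'_{s_i\lambda})$, and so is all of it. This space has dimension $\sum_{\mu,\kappa}\langle p_\mu,s_ip_\kappa\rangle=\dim\fB_i$.
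\end{proof}

For $a\in\K^\ell$, a subscript $a$ denotes the specialization $z_r\mapsto a_r\epsilon$ to $\K[\epsilon]$. We say that a bimodule {\bf lifts along} $(a,a')$ if it is the reduction modulo $\epsilon$ of a graded $(T_a,T_{a'})$-bimodule which is free over $\K[\epsilon]$.

\begin{corollary}\label{lifts}
The bimodule $\fB_i$ lifts along $(a,s_ia)$ for all $a$. If $a_i=a_{i+1}$, and $a'$ is $a$ with these two entries deleted, then $\fK_i$ lifts along $(a,a')$ and $\fK_i^\dagger$ lifts along $(a',a)$.
\end{corollary}

\begin{proof}
The first claim is Lemma \ref{flat}. If $a_i=a_{i+1}$, smoothing still defines a map $\fB_{i,a}\to A_a$, with cokernel $Q_a=A_a/A_aeA_a$. This map is injective modulo $\epsilon$, and $A_a$ is free. Hence $Q_a$ has no $\epsilon$-torsion, and is free. The proof of Lemma \ref{theta} is unchanged in $Q_a$, since $\psi^2=0$ absorbs the extra terms in (R3). It gives a homomorphism $A'_{a'}\to fQ_af$. Thus $Q_af$ lifts $\fK_i$, and its reflection lifts $\fK_i^\dagger$.
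\end{proof}

\subsection{Basepoint operators}
Represent an object of the derived category by a bounded above complex $(P,d)$ whose terms are sums of shifted modules $T^\ell e_\kappa$. Lift the terms to $T^\ell_z$, and lift $d$ to a homogeneous map $\tilde d$. Then
\[
\tilde d^{\,2}=\sum_r z_r\tilde x_r .
\]
By Lemma \ref{flat}, the reduction $x_r$ of $\tilde x_r$ modulo $z$ is determined by $\tilde d$. It has bidegree $(0,-2)$. For $a\in\K^\ell$, put $x_a=\sum_r a_rx_r$.

\begin{lemma}\label{slide}
Each $x_r$ is a natural transformation $\Id\to q^2\Id$, independent of choices. If a bimodule $N$ lifts along $(a,a')$, then $x_a$ acts on $N\Lotimes P$ as $1\otimes x_{a'}$.
\end{lemma}

\begin{proof}
The first claim is the argument of \cite[\S 1]{Eis}. Since $\tilde d$ commutes with $\tilde d^{\,2}$, each $x_r$ is a chain map, and it is unchanged when $P$ is shifted. If $\tilde g$ lifts a chain map $g$, write $\tilde d\tilde g-\tilde g\tilde d=\sum z_r\tilde h_r$. The part of $\tilde d^{\,2}\tilde g-\tilde g\tilde d^{\,2}$ linear in $z$ gives $x_rg-gx_r=dh_r+h_rd$. This proves naturality, and taking $g=1$ proves independence of the lift. The same argument shows that $x_a$ can be computed from any lift to $T_a$.

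Let $\tilde G$ be a free bimodule resolution, over $\K[\epsilon]$, of the lift of $N$. By flatness, it reduces to a resolution $G$ of $N$. If $\tilde P$ lifts $P$ to $T_{a'}$, then $\tilde G\otimes_{T_{a'}}\tilde P$ lifts $G\otimes P$ to $T_a$. The square of its differential is $1\otimes\tilde d^{\,2}=\epsilon(1\otimes\tilde x_{a'})$.
\end{proof}

Let $p$ be the $r$th point from the left in which a link diagram $D$ meets some cut. Applying $(-1)^rx_r$ at that cut, followed by the functors above it, gives an operator $X_p$ on $W(D)$. These operators have two properties.
\begin{enumerate}
\item[(P1)] They commute with each other. They also commute with the map induced by any natural transformation of the functor attached to a run of consecutive slices, provided $p$ is not strictly inside the run.
\item[(P2)] Up to sign, $X_p$ depends only on the component containing $p$. If $D$ is flat, no signs occur.
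\end{enumerate}
Property (P1) is naturality. For (P2), combine Corollary \ref{lifts} with Lemma \ref{slide}. The operators $x_r$ pass along strands through $\bB_i$, and hence through $\bB_i^{-1}$. They also pass along the strands beside a cup or cap, whose positions change by $0$ or $2$. Finally, taking $a_i=a_{i+1}=1$ and $a'=0$ shows that $x_i+x_{i+1}$ vanishes on a cup or cap.

\subsection{Unlinks}
For a link diagram $D$, put $R_D=\K[X_C]/(X_C^2)$, with one variable of bidegree $(0,-2)$ for each component $C$.

\begin{proposition}\label{unlink}
If $D$ is a diagram of an unlink, the basepoint operators make $W(D)$ a free graded $R_D$-module of rank one. For the circle with one cup and one cap, the generator has bidegree $(0,1)$.
\end{proposition}

\begin{proof}
Consider $T^2$ with one black strand. Let $\alpha=\w{rbr}$ and $\beta=\w{rrb}$, with crossings $\iota\in e_\beta T^2e_\alpha$ and $\iota'\in e_\alpha T^2e_\beta$. In the deformation, (R3) and (R5) show that the dot on $\alpha$ is $z_1$. Therefore
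\[
\iota'\iota=(z_1-z_2)e_\alpha .
\]
The undeformed algebra is spanned by $e_\alpha,e_\beta,\iota,\iota',\iota\iota'$, and these are a basis by Theorem \ref{input}(1). So the one dimensional module $\fK_1=T^2e_\alpha/\K\iota$ has the resolution
\[
0\to T^2e_\alpha\xrightarrow{\ \cdot\iota'\ }T^2e_\beta\xrightarrow{\ \cdot\iota\ }T^2e_\alpha ,
\]
with generators in internal degrees $2,1,0$. The operator $x_1$ is the identity map from the left term to the right term. Applying $\bE_1$ kills the middle term. It leaves two vectors, of bidegrees $(0,1)$ and $(0,-1)$, and $x_1$ sends the first to the second. This settles the circle. For $c$ such circles stacked one above another, we get the $c$-fold tensor power, which is free of rank one.

Any other diagram of this unlink is reached by Reidemeister moves, zigzag moves, slides of a crossing around a cup or cap, and exchanges of heights \cite[Ch.\ XII]{Kas}. Each move replaces a run of slices containing no closed component by another such run. By Theorem \ref{input}(2), the two runs have isomorphic functors up to a shift. Every component has a point $p$ which is not strictly inside the run. By (P1) and (P2), the induced isomorphism on $W$ intertwines the operators of all components up to sign, and so preserves freeness.
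\end{proof}

\section{Khovanov homology}\label{sec:Kh}

\epi{\dots when you have eliminated the impossible, whatever remains, however improbable, must be the truth.}{Arthur Conan Doyle (1890)}

\subsection{Saddles}
Let $D$ be a flat link diagram, and let $D'$ be obtained by inserting a cap followed by a cup, both in position $i$, at one of its cuts. The map $A\to Q$ of Proposition \ref{skein} induces a {\bf saddle map} $\phi\colon W(D)\to qW(D')$.

Khovanov's theory has its own map $R_D\to R_{D'}$, linear over the variables attached to points away from the saddle. It sends $1\mapsto1$ if two circles merge, and $1\mapsto X_1+X_2$ if a circle splits into circles with variables $X_1,X_2$.

\begin{lemma}\label{saddle}
Identify $W(D)$ with $R_D$ and $W(D')$ with $R_{D'}$ by choosing homogeneous generators. Then $\phi$ is a nonzero multiple of Khovanov's map.
\end{lemma}

\begin{proof}
The diagrams $D$ and $D'$ have $c$ and $c+1$ circles, in some order. Insert $\sigma_i$ in place of the cap and cup. The resulting diagram $D^\times$ has a single crossing, so it represents the $c$-component unlink. By Proposition \ref{unlink} and the long exact sequence of Proposition \ref{skein},
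\[
2^c=\dim W(D^\times)=2^c+2^{c+1}-2\operatorname{rank}\phi .
\]
Thus $\phi$ has rank $2^c$: it is onto for a merge and injective for a split. By (P1), it commutes with the basepoint operators.

For a merge, $\phi(1)$ is a homogeneous generator of $R_{D'}$, and so a nonzero scalar. For a split, $\phi(1)$ is killed by $X_1-X_2$, by (P2) for $D$. The annihilator of $X_1-X_2$ is the ideal $(X_1+X_2)$, which has dimension $2^c$. By injectivity, $\phi(1)$ generates this ideal. Being homogeneous, it is a nonzero multiple of $X_1+X_2$.
\end{proof}

\subsection{Gradings}
So far we have ignored the shifts in Theorem \ref{input}(2). We need the following ones.

\begin{lemma}\label{shifts}\mbox{}
\begin{enumerate}
\item Planar isotopic flat diagrams have isomorphic functors, with no shift.
\item If $D$ is a flat link diagram with $c$ circles, the generator of $W(D)$ has bidegree $(0,c)$.
\item $\bB_i^{-1}\cong(tq)^{-1}\,\bE_i\bB_{i+1}\bK_{i+2}$.
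\end{enumerate}
\end{lemma}

\begin{proof}
For (1), it suffices to compute the zigzags $\bE_1\bK_2$ and $\bE_2\bK_1$ on the module $\K$ over $T^1$ with no black strands. By Theorem \ref{input}(1), the modules $L_1=\bK_1\K$ and $L_2=\bK_2\K$ are one dimensional, supported on $\w{rbrr}$ and $\w{rrbr}$. With one black strand, $T^3$ is nonnegatively graded, and its degree $0$ part is spanned by the $e_\kappa$. The degree $1$ crossing between these two words is nonzero, since their vectors $p_\kappa$ pair to $1$. It gives a class in $\operatorname{Tor}_1(L_1^\dagger,L_2)$ of bidegree $(0,1)$. Hence $\bE_1\bK_2\K=q^{-1}L_1^\dagger\Lotimes L_2$, which is a shift of $\K$, lies in bidegree $(0,0)$. The other zigzag is the same.

For (2), the case $c=1$ follows from (1) and Proposition \ref{unlink}. If $c>1$, then after a planar isotopy two different circles are adjacent on some cut. The saddle map $W(D)\to qW(D')$ merging them sends generator to generator, and we conclude by induction.

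In (3), the functors on the two sides come from planar isotopic diagrams, since $\sigma_i^{-1}$ is a positive generator turned on its side. To find the shift, take $i=1$ and evaluate on the module $\K$ over $T^2$ with no black strands. Here $\bB_1^{-1}\K=\K$ and $\bE_1\bK_3\K\cong\bK_1\bE_1\K=0$. So Proposition \ref{skein} and (1) give $\bE_1\bB_2\bK_3\K\cong tq\,\bE_1\bK_2\bE_2\bK_3\K\cong tq\,\K$.
\end{proof}

\subsection{Comparison with Khovanov homology}
For a diagram $D$ with $n$ crossings and $v\in\{0,1\}^n$, let $D_v$ be the corresponding resolution. Khovanov's unnormalized complex is
\[
C(D)=\bigoplus_v(tq)^{|v|}R_{D_v},
\]
where $1\in R_{D_v}$ has quantum degree equal to the number of circles. Its differential is the signed sum of the merge and split maps, and $\Kh(L)=t^{-n_-}q^{n_+-2n_-}H(C(D))$ \cite{Kho00,BN}.

\begin{proof}[Proof of Theorem \ref{main}]
We must show that $W(D)\cong(tq)^{-m}H(C(D))$. Turn each slice $\sigma_i^{-1}$ on its side. This does not change $C(D)$, and it multiplies $W(D)$ by $(tq)^m$, by Lemma \ref{shifts}(3). So we may assume $m=0$. Both sides commute with field extension, so in characteristic $2$ we may also assume $\K=\mathbb F_2$.

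Replace each cup and cap by a projective bimodule resolution. For each crossing, lift $A\to Q$ to a chain map of projective bimodule resolutions, and replace $\fB_i$ by the cone of this map, shifted by $[-1]$. The tensor product of all these complexes computes $W(D)$, and it is the total complex of a commutative cube. Filtering by $|v|$ gives a spectral sequence converging to $W(D)$, with
\[
E_1=\bigoplus_v(tq)^{|v|}W(D_v)
\]
and with $d_1$ the signed sum of the saddle maps. By Lemma \ref{shifts}(2), the summand for $v$ has $h+j=|v|$. The differential $d_r$ raises $h+j$ by $1$ and $|v|$ by $r$, so it vanishes for $r\geq2$. Thus $W(D)\cong H(E_1,d_1)$ as a bigraded vector space.

Choose a homogeneous generator for each $W(D_v)$. By Proposition \ref{unlink} and Lemma \ref{shifts}(2), this identifies $E_1$ with $C(D)$ as a bigraded vector space. By Lemma \ref{saddle}, the map on each edge $\eta$ of the cube is Khovanov's map times a scalar $\lambda_\eta\in\K^\times$. Over $\mathbb F_2$, every $\lambda_\eta$ is $1$ and we are done.

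Suppose the characteristic is not $2$. Then the composite of two consecutive edge maps in Khovanov's cube is nonzero. Indeed, a merge preserves $1$ and a split is injective, while a split followed by a merge sends $1$ to a sum of two variables, possibly equal. Each square face commutes in both cubes, so the two products of the $\lambda_\eta$ around it agree. Hence the product of the $\lambda_\eta$ along an increasing path from $0$ to $v$ does not depend on the path. Multiplying the generator of $W(D_v)$ by this product makes every $\lambda_\eta$ equal to $1$. Therefore $(E_1,d_1)\cong C(D)$.
\end{proof}

\end{document}
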